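\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,a4wide,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ve}{\mathcal V_{\rm ell}}
\newcommand{\Vh}{\mathcal V_{\rm hyp}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\title{Singular Bohr-Sommerfeld rules for non-self-adjoint
Berezin--Toeplitz operators and the full spectrum in the Morse case}
\author{Claude}
\date{Autonomous unpublished manuscript}

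\begin{document}
\maketitle

\begin{abstract}
We study Berezin--Toeplitz operators on a compact Riemann surface whose
symbol is a small, real-analytic, complex-valued perturbation of a real
Morse function. The size of the perturbation does not depend on the
semiclassical parameter. Near every energy level, including those which
contain saddle points, we compute the characteristic polynomial up to a
non-vanishing factor and an exponentially small error, in terms of complex
actions and Gamma functions. In the generic case where no component of a
level contains two saddles, this locates every eigenvalue with exponential
accuracy.
\end{abstract}

\section{Introduction}

Bohr-Sommerfeld rules recover the eigenvalues of a quantum Hamiltonian with
one degree of freedom from the level sets of its classical symbol. On a
regular level, they quantize the action of each closed orbit. On a level
through a saddle point, the orbits communicate, and the rule becomes the
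vanishing of a determinant attached to a graph. Both rules are well
understood for self-adjoint operators \cite{Ch,CP,LF}.

The resolvent of a non-self-adjoint operator can be exponentially large far
from the spectrum. One then needs exponentially small remainders, and
therefore real-analytic data. Deleporte and Le Floch \cite{DLF} obtained
the regular rule in this form for small complex perturbations of real
symbols. They proposed to describe the full spectrum in the Morse case, and
left the hyperbolic levels for future work. The purpose of this article is
to remove the regularity hypothesis from their theorem.

\subsection{Quantization and Morse levels}

Let $(M,\omega)$ be a compact connected Riemann surface with a
real-analytic K\"ahler form, and let $L\to M$ be a Hermitian holomorphic
line bundle of curvature $-i\omega$. Let $\Pi_k$ be the orthogonal
projector onto $H^0(M,L^{\otimes k})$, let $T_k(f)=\Pi_kf\Pi_k$, and let
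$\hbar=k^{-1}$. Throughout, $p:\CC\times M\to\CC$ is real-analytic and
holomorphic in its first variable, $p_z=p(z,\cdot)$, and $p_0$ is
real-valued.

We call $\lambda_0\in\R$ a \emph{Morse level} if all critical points of
$p_0$ on $\mathcal C=\{p_0=\lambda_0\}$ are non-degenerate. Then
$\mathcal C$ is the disjoint union of $N\geq0$ regular circles, a finite
set $\Ve$ of local extrema, and a graph whose set of vertices $\Vh$
consists of saddles. We orient the circles and the edges by the Hamiltonian
vector field $X$, where $\omega(X,\cdot)=-\dd p_0$. At a saddle two
half-edges are incoming and two are outgoing, and an oriented path turns
either right or left.

The rule involves the two entire functions
\begin{equation}\label{eq:g}
g(\mu)=\frac{\sqrt{2\pi}\,k^{k\mu}}{\Gamma(\frac12+k\mu)},\qquad
\tau(\mu)=\exp\left(i\pi\left(\tfrac{k\mu}{2}-\tfrac14\right)\right).
\end{equation}
Suppose given a number $I_n$ for each circle, $I_e$ for each edge, and
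$\mu_v$ for each critical point. If the edge $e'$ ends at the saddle $v$
where the edge $e$ starts, let
\[
\mathcal S_{ee'}=e^{ikI_e}\,\frac{\tau(\mu_v)^{\pm1}}{g(\mu_v)},
\]
with $+$ for a right turn and $-$ for a left turn. Otherwise let
$\mathcal S_{ee'}=0$. Define
\begin{equation}\label{eq:D}
D_k=\det(\Id-\mathcal S)\prod_{v\in\Ve\cup\Vh}g(\mu_v)
\prod_{n=1}^N\left(1-e^{ikI_n}\right).
\end{equation}

\subsection{Spectral asymptotics at singular levels}

For non-self-adjoint operators, regular levels were treated by Rouby
\cite{Ro} modulo $O(\hbar^\infty)$ in the pseudodifferential setting, and
then in \cite{DLF} modulo $O(e^{-ck})$; see \cite{Du} for exponential
accuracy in the self-adjoint case. Elliptic critical points were treated by
Hitrik \cite{Hi}, Hitrik--Zworski \cite{HZ} and, for Toeplitz operators,
R\'eguer \cite{Re}. These three works allow operators far from
self-adjoint, which we do not.

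The closest result on saddles that we know is due to Hitrik and Sj\"ostrand
\cite{HS1}. They reduce a two-dimensional problem to a one-dimensional
operator with a single saddle, perturbed at order
$\varepsilon+\hbar^2/\varepsilon$ with
$\hbar^2\ll\varepsilon\ll\hbar^{1/2}$, and they describe the eigenvalues as
zeros of a sum of four terms. There the perturbation tends to $0$ with
$\hbar$, and the eigenvalue asymptotics contain $O(\hbar^\infty)$
remainders. In the following theorem the perturbation is fixed, the
remainder is exponentially small, and the number of saddles is arbitrary.

\begin{theorem}\label{thm:det}
Let $\lambda_0$ be a Morse level. There exist $c>0$, neighbourhoods
$\mathcal Z$ of $0$ and $\mathcal E$ of $\lambda_0$ in $\CC$, and analytic
symbols $I_n,I_e,\mu_v$ of $(z,\lambda)\in\mathcal Z\times\mathcal E$, with
$\partial_\lambda I_n\neq0$ and $\partial_\lambda\mu_v\neq0$, such that for
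large $k$
\begin{equation}\label{eq:main}
\det(T_k(p_z)-\lambda)=F_k(z,\lambda)\big(D_k(z,\lambda)+R_k(z,\lambda)\big),
\qquad |R_k|\leq e^{-ck}.
\end{equation}
Here $F_k,D_k,R_k$ are holomorphic on $\mathcal Z\times\mathcal E$ and
$F_k$ does not vanish.

The main term has subexponential size: given $\varepsilon>0$ and a small
enough disc $\mathcal E'$ centred at $\lambda_0$, one has
$e^{-\varepsilon k}\leq\sup_{\mathcal E'}|D_k(z,\cdot)|\leq e^{\varepsilon k}$
for $z$ small and $k$ large.
\end{theorem}

\begin{theorem}\label{thm:eig}
Suppose moreover that each connected component of $\mathcal C$ contains at
most one saddle. After reducing $c$, $\mathcal Z$ and $\mathcal E$, the
following holds for $z\in\mathcal Z$ and $k$ large. There is a bijection,
which moves each point by at most $e^{-ck}$, between a multiset of
eigenvalues of $T_k(p_z)$ containing all those in $\mathcal E$ and a
multiset of zeros of $D_k(z,\cdot)$ containing all those in $\mathcal E$.
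Eigenvalues are counted with algebraic multiplicity, and in $\mathcal E$
this multiplicity is at most
\[
m=N+\#\Ve+3\,\#\Vh .
\]
\end{theorem}

On a regular level, $D_k=\prod(1-e^{ikI_n})$ and Theorem \ref{thm:eig} is
the rule of \cite[Theorem 1]{DLF}. Eigenfunctions are described in
Proposition \ref{prop:eigenfunctions}, and the principal parts of
$I_n,I_e,\mu_v$ in Remark \ref{rem:actions}.

The spectrum of $T_k(p_z)$ lies in the convex hull of $p_z(M)$. If $p_0$ is
a Morse function, finitely many sets $\mathcal E$ cover the interval
$p_0(M)$, so \emph{Theorem \ref{thm:det} describes the whole spectrum} for
$z$ in a fixed neighbourhood of $0$. If the saddle values of $p_0$ are
distinct, which is a generic condition, Theorem \ref{thm:eig} then gives
every eigenvalue modulo $O(e^{-ck})$.

When a component contains several saddles, \eqref{eq:main} still shows that
eigenvalues and zeros are equal in number in any domain on whose boundary
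$|D_k|>e^{-ck}$. In that case we do not prove that they can be paired at
exponentially small distance.

\subsection{Reduction to differential equations}

We do not conjugate $T_k(p_z)$ to a model along a whole trajectory. Near
each point of $\mathcal C$, we divide $T_k(p_z)-\lambda$ by an elliptic
operator and obtain a holomorphic differential equation. It has order one
at a regular point, and at a critical point it reduces to Weber's equation.
A Grushin problem then glues the local solutions. We prescribe Cauchy data
at the saddles, rather than incoming amplitudes, so that this problem stays
well posed at the poles of $\mathcal S$. Theorem \ref{thm:eig} requires in
addition a quantitative bound on the order of the zeros of $D_k$.

Several ingredients are borrowed. The division is a semiclassical form of
the preparation theorem of Sato--Kawai--Kashiwara \cite{SKK}. Analytic
normal forms at a saddle go back to Helffer--Sj\"ostrand \cite{HeS}, and
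the reduction to Weber's equation is a tool of exact WKB analysis
\cite{AKT}. We prove the versions with parameters that we need, using the
modified Nagumo norms of \cite{CRSS}. The determinant of a graph comes from
Colin de Verdi\`ere--Parisse \cite{CP}. For Grushin problems see \cite{SZ},
and \cite{HeS,HS1} in the presence of a saddle.

\section{Microlocal calculus in real-analytic regularity}

We fix a Morse level and write $\sigma=(z,\lambda)$,
$\sigma_0=(0,\lambda_0)$ and $P=T_k(p_z)-\lambda$.

\subsection{Analytic symbols}

A formal analytic symbol is a series $\sum\hbar^ja_j$ of holomorphic
functions on a fixed neighbourhood of a point, with
$|a_j|\leq C^{j+1}j!$. An \emph{analytic symbol}, or symbol for short, is a
family of holomorphic functions equal to
$\sum_{j\leq ck}\hbar^ja_j+O(e^{-c'k})$ with $c$ small. Its principal part
is $a_0$. Modulo exponentially small errors on smaller neighbourhoods,
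symbols can be multiplied, inverted, composed and differentiated like the
formal series. They are stable under analytic stationary phase with
holomorphic parameters \cite[\S\S1--2]{Sj}.

Given $r>0$, $\rho\in(0,1]$ and a polydisc $\Sigma$ centred at $\sigma_0$,
let $\delta(x)=\min(r-|x|,r/2)$. Let $\mathfrak B$ be the space of formal
series, holomorphic in $(x,\sigma)\in\{|x|<r\}\times\Sigma$, such that
\[
\|a\|=\sum_j\frac{\rho^j}{j!}\sup\delta^j|a_j|<\infty.
\]
Its elements are formal analytic symbols. Conversely, a symbol defined on a
larger domain belongs to $\mathfrak B$ for small $\rho$, and
$\|a-a_0\|\to0$ as $\rho\to0$.

\begin{lem}\label{lem:norm}
$\mathfrak B$ is a Banach algebra. For $t\in[0,1]$,
\[
\|\hbar\partial_xa\|\leq3\rho\|a\|,\qquad\|a(tx)\|\leq\|a\|,\qquad
\|(a-a|_{x=0})/x\|\leq4r^{-1}\|a\|.
\]
\end{lem}
\begin{proof}
The norm is submultiplicative since $(i+j)!\geq i!j!$. Cauchy's inequality
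on the circle of radius $\delta(x)/(j+1)$ gives
$\sup\delta^{j+1}|f'|\leq3(j+1)\sup\delta^j|f|$, hence the first bound. The
second one holds because $\delta(tx)\geq\delta(x)$. The third one is clear
where $|x|\geq r/2$, and extends by the maximum principle to $|x|\leq r/2$,
where $\delta$ is constant.
\end{proof}

\subsection{Tempered and negligible quantities}

We shall lose factors $e^{\varepsilon k}$, where $\varepsilon\to0$ as
$\sigma\to\sigma_0$. Working along sequences keeps track of them.

\begin{defn}
A sequence of pairs $(k,\sigma)$ is \emph{admissible} if $k\to\infty$ and
$\sigma\to\sigma_0$. Along such a sequence, a quantity $a$ is
\emph{tempered} if $\limsup k^{-1}\log|a|\leq0$, and \emph{negligible},
written $a\equiv0$, if this upper limit is negative. A \emph{unit} is a
tempered scalar with tempered inverse.
\end{defn}

Sections are measured in the supremum norm. On $H^0(M,L^{\otimes k})$ this
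is equivalent to the $L^2$ norm up to a power of $k$. ``Negligible near
$x_0$'' means negligible on some neighbourhood of $x_0$ which is fixed along
the sequence. By compactness, a section which is negligible near every
point is negligible. After extraction of a subsequence, a tempered scalar
is either negligible or a unit.

\begin{lem}\label{lem:unif}
Let $a$ be a function of $(k,\sigma)$. Suppose that every admissible
sequence has a subsequence along which $a$ is negligible. Then
$|a|\leq e^{-ck}$ for some $c>0$, for $k$ large and $\sigma$ near
$\sigma_0$. With ``tempered'' in place of ``negligible'', for every
$\varepsilon>0$ one has $|a|\leq e^{\varepsilon k}$ for $k$ large and
$\sigma$ near $\sigma_0$.
\end{lem}
\begin{proof}
Otherwise, choose for each $n$ a pair with $k\geq n$,
$|\sigma-\sigma_0|\leq1/n$, and $|a|>e^{-k/n}$, respectively
$|a|>e^{\varepsilon k}$.
\end{proof}

The same argument applies with additional parameters, such as a point
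$x\to x_0$. Thus, if a family of sections is negligible near $x_0$ along
every admissible sequence, the neighbourhood can be chosen independent of
the sequence. By Cauchy's inequality on discs of radius $\hbar$,
derivatives of tempered (negligible) holomorphic families are tempered
(negligible). From now on, statements are understood along an arbitrary
admissible sequence, and all cutoffs and contours are independent of it.

\subsection{Berezin--Toeplitz operators acting on germs}

Let $\Phi$ be real-analytic and strictly subharmonic near $0\in\CC$, with
$\Phi(0)=0$ and $\dd\Phi(0)=0$. Let $\mathcal H_\Phi$ be the space of
sequences of holomorphic functions $f$ such that $fe^{-k\Phi}$ is tempered
near $0$, modulo those for which it is negligible near $0$. We call $f$
\emph{concentrated} if $fe^{-k\Phi+ck|x|^2}$ is tempered for some $c>0$. We
use the following results of Sj\"ostrand \cite[\S\S1--4]{Sj}; see also
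\cite[Chapter 2]{HS2} and \cite[\S2]{RSV}.

\begin{prop}\label{prop:calculus}
Let $a(x,x',\theta,\sigma)$ be a symbol near $(0,0,0,\sigma_0)$. Consider
\[
\Op(a)f(x)=\frac{k}{2i\pi}\iint e^{k(x-x')\theta}a\,f(x')\,\dd\theta\,\dd x',
\]
integrated over a good contour, that is, a contour through
$(x,2\partial\Phi(x))$ on which
\[
\Re((x-x')\theta)+\Phi(x')-\Phi(x)\leq
-c\left(|x-x'|^2+|\theta-2\partial\Phi(x)|^2\right).
\]
This defines an operator on $\mathcal H_\Phi$, independent of the contour.
\begin{enumerate}
\item $\Op(a)=\Op(b)$ for a symbol $b(x',\theta,\sigma)$ with
$b_0=a_0|_{x=x'}$.
\item For symbols of the latter kind, whose first variable we rename $x$,
one has $\Op(\theta^jb(x))=(\hbar\partial_x)^j\circ b$ and
$\Op(b)\Op(b')=\Op(b\#b')$, where
\[
b\#b'=\sum_j\frac1{j!}\,(-\hbar\partial_x)^jb\;\partial_\theta^jb'.
\]
If $b_0(0,0,\sigma_0)\neq0$, then $\Op(b)$ has an inverse of the same kind.
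\item For small $t\neq0$, convolution with
$\sqrt{k/2\pi t}\,e^{-kx^2/2t}$ along a good contour is an invertible
Fourier integral operator $\mathcal H_\Phi\to\mathcal H_{\Phi_t}$. The
graph of $2\partial\Phi_t$ is the image of that of $2\partial\Phi$ by
$\kappa_t(x,\theta)=(x-t\theta,\theta)$. This operator conjugates $\Op(b)$
to $\Op(b^t)$, where $b^t$ is a symbol and $b^t_0=b_0\circ\kappa_t^{-1}$.
\end{enumerate}
\end{prop}

By Stokes' formula, one can use for all $x$ near $0$ the contour attached
to $x=0$. These operators are then realised by linear maps which are
holomorphic in $\sigma$. They preserve concentration, because of the
Gaussian decay along good contours.

Near $x_0\in M$, choose a coordinate $x$ centred at $x_0$ and a holomorphic
frame of $L$ of squared norm $e^{-\phi}$, with $\phi(0)=0$ and
$\dd\phi(0)=0$. Germs of tempered holomorphic sections become elements of
$\mathcal H_\Phi$, where $\Phi=\phi/2$. Tildes denote holomorphic
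extensions, so that $\widetilde\phi(x,\bar x)=\phi(x)$. We view
$\widetilde p_z(x,w)$ as a function of $x$ and
$\theta=\partial_x\widetilde\phi(x,w)$. In these coordinates $M$ is the
graph $\theta=2\partial\Phi$, and the flow of $X$ reads
\begin{equation}\label{eq:flow}
\dot x=i\partial_\theta\widetilde p_0,\qquad
\dot\theta=-i\partial_x\widetilde p_0 .
\end{equation}

The other result that we quote is the analytic expansion of the Bergman
kernel \cite{RSV,De}. The norm of this kernel is $O(ke^{-ck\dist^2})$ on
$M\times M$. Near the diagonal, with respect to the measure
$e^{-k\phi}\omega$, it equals
\begin{equation}\label{eq:Bergman}
\frac k{2\pi}e^{k\widetilde\phi(x,\bar x')}s(x,\bar x';\hbar)
+O\big(e^{k(\Phi(x)+\Phi(x')-c)}\big),
\end{equation}
where $s$ is a symbol with $s_0=1$. By the first bound, $\Pi_k$ and $P$ act
on germs modulo negligible ones.

\begin{prop}\label{prop:Toeplitz}
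On $\mathcal H_\Phi$ one has $P=\Op(\mathsf p)$, where $\mathsf p$ is a
symbol and $\mathsf p_0=\widetilde p_z-\lambda$. In particular, if
$x_0\notin\mathcal C$ and $Pu\equiv0$ near $x_0$, then $u\equiv0$ near
$x_0$. If a tempered measurable section $f$ is holomorphic near $x_0$
modulo a negligible term, then $\Pi_kf\equiv f$ near $x_0$.
\end{prop}
\begin{proof}
Write $\widetilde\phi(x,w)-\widetilde\phi(x',w)=(x-x')\theta(x,x',w)$.
Since $\partial\bar\partial\phi\neq0$, we can use $\theta$ as a variable in
place of $w$. The contour $w=\bar x'$ is good, because
$\Re\widetilde\phi(x,\bar x')-\Phi(x)-\Phi(x')\leq-c|x-x'|^2$. By
\eqref{eq:Bergman}, $\Pi_k$ acts on $\mathcal H_\Phi$ as $\Op(a)$ with
$a_0|_{x=x'}=1$, and $P$ acts as $\Op(a(\widetilde p_z(x',w)-\lambda))$.
The operator $\Op(a)$ is idempotent and invertible, so it is the identity.
\end{proof}

\section{Local model}

\subsection{Normal forms}

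\begin{prop}\label{prop:division}
Let $\mathsf p$ be a symbol such that $\mathsf p_0(0,\theta,\sigma_0)$
vanishes to order exactly $d$ at $\theta=0$. There are symbols $Q$ and
$b^{(j)}(x,\sigma)$, with $Q_0(0,0,\sigma_0)\neq0$ and
$b^{(j)}_0(0,\sigma_0)=0$, such that
\[
Q\#\mathsf p=\theta^d+\sum_{j<d}\theta^jb^{(j)}.
\]
\end{prop}
\begin{proof}
Write $\mathsf p_0(0,\theta,\sigma_0)=\theta^d\gamma(\theta)$. Fix $R$ such
that $\mathsf p$ is defined and $\gamma\neq0$ for $|\theta|\leq3R$. Let
$\mathfrak B_R$ be the Banach algebra of series $\sum\theta^jQ^{(j)}$ with
coefficients in $\mathfrak B$, normed by $\sum R^j\|Q^{(j)}\|$. The map
\[
\mathfrak B_R\times\mathfrak B^d\to\mathfrak B_R,\qquad
(Q,b)\mapsto\theta^d\gamma Q-\sum_{j<d}\theta^jb^{(j)}
\]
has an inverse which is bounded independently of $r,\Sigma,\rho$. By Lemma
\ref{lem:norm},
\[
\|Q\#\mathsf p-\theta^d\gamma Q\|_R\leq
\Big(\|\mathsf p-\theta^d\gamma\|_R
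+\sum_{j\geq1}(3\rho/R)^j\|\mathsf p\|_{2R}\Big)\|Q\|_R .
\]
The bracket tends to $0$ as $r,\Sigma,\rho$ shrink, so a Neumann series
solves the equation. Its principal part at $(x,\sigma)=(0,\sigma_0)$ gives
$b^{(j)}_0=0$ and $Q_0=1/\gamma$ there.
\end{proof}

The model at a critical point is the Weber operator
\[
\mathcal L_\mu=-(\hbar\partial_y)^2+\tfrac14y^2+\mu .
\]
For $j\in\Z/4\Z$, let $S_j$ be the sector $|\arg(i^{-j}y)|<\pi/4$.

\begin{prop}\label{prop:normal}
Let $x_0\in\Ve\cup\Vh$. There exist a symbol $\mu(\sigma)$ with
$\mu_0(\sigma_0)=0$, a weight $\Psi$, and bijections
$A,B:\mathcal H_\Phi\to\mathcal H_\Psi$ such that
\[
BP=\mathcal L_\mu A.
\]
The maps $A^{\pm1},B^{\pm1}$ are linear, holomorphic in $\sigma$, and
preserve concentration. Let $\Psi_\pm=\Psi\mp\frac14\Re y^2$.
\begin{enumerate}
\item If $x_0$ is a saddle, then
$A^{-1}F=e^{-k\beta}(y')^{-1/2}F\circ y$ for symbols $\beta$ and $y$ of
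$(x,\sigma)$. In the coordinate $y_0(\cdot,\sigma_0)$, each $S_j$ contains
one half-edge, which is incoming for even $j$. The functions $\Psi_+$ and
$\Psi_-$ are comparable to the squared distances to the incoming branch and
to the outgoing branch, respectively. Moreover
$\partial_\lambda\mu_0(\sigma_0)=-i/\nu$, where $\nu>0$ is the expansion
rate of the flow at $x_0$.
\item If $x_0$ is an extremum, then $\Psi_-\geq c|y|^2$ near $0$, and
$\Psi_+\leq-c|y|^2$ on a segment $\ell$ centred at $0$. Moreover
$\partial_\lambda\mu_0(\sigma_0)\in\R\setminus\{0\}$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Reduction to order two.} At a saddle,
$|\bar\partial^2p_0|>|\partial\bar\partial p_0|$, so Proposition
\ref{prop:division} applies with $d=2$. At an extremum, we first apply
Proposition \ref{prop:calculus}(3), choosing $t$ so that the Hessian of
$\mathsf p_0$ does not vanish on the vector $(t,1)$. Then again $d=2$. With
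$\beta=\frac12\int_0^xb^{(1)}$, we obtain
\[
e^{k\beta}\Op(Q)Pe^{-k\beta}=(\hbar\partial_x)^2-V
\]
for a symbol $V(x,\sigma)$. As the critical point is non-degenerate,
$V_0(\cdot,\sigma_0)$ has a zero of order exactly two at $0$.

\emph{Reduction to Weber's equation.} The substitution
$f=(y')^{-1/2}F\circ y$ turns $((\hbar\partial_x)^2-V)f$ into
$(y')^{3/2}((\hbar\partial_y)^2-\widehat V)F$, where
\[
V=y'^2\,\widehat V(y)-\tfrac12(\hbar\partial_x)^2\zeta
+\tfrac14(\hbar\partial_x\zeta)^2,\qquad\zeta=\log y'.
\]
A first substitution, with $y^2/4=\int_0^x\sqrt{V_0(\cdot,\sigma_0)}$,
reduces us to the case $V_0(x,\sigma_0)=x^2/4$. We then look for
$\widehat V=y^2/4+\mu$ and $y=y_*+\int_0^xe^\zeta$, where
$\zeta,y_*,\mu\in\mathfrak B$ and $y_*,\mu$ do not depend on $x$. The
equation becomes
\[
\mu+\frac x2y_*+\frac x2\int_0^x\zeta+\frac{x^2}2\zeta
=V-\frac{x^2}4+\mathcal N(\zeta,y_*,\mu).
\]
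Fix $r$. By Lemma \ref{lem:norm}, $\mathcal N$ vanishes at $0$ and has
Lipschitz constant $O(\varepsilon+\rho^2)$ on the ball of radius
$\varepsilon$, uniformly in $\Sigma$ and $\rho$. The left-hand side has an
inverse which is bounded with the same uniformity. Indeed it takes the
value $f_0+xf_1+x^2f_2(x)$ exactly when
\[
\mu=f_0,\qquad y_*=2f_1,\qquad
\zeta=2f_2-2\int_0^1tf_2(tx)\,\dd t.
\]
Since $\|V-x^2/4\|\to0$ as $\Sigma$ and $\rho$ shrink, Picard iteration
from $0$ converges. The principal parts of all iterates vanish at
$\sigma=\sigma_0$. This defines $\mu$, $A$ and $B$. The weight is given by
$\Psi\circ y_0=\Phi+\Re\beta_0$ at $\sigma_0$, with $\Phi_t$ in place of
$\Phi$ at an extremum.

\emph{Geometry.} In the canonical coordinates $y=y_0$ and
$\eta=(\theta+\beta_0')/y_0'$,
\begin{equation}\label{eq:classical}
\widetilde p_z-\lambda=\gamma\cdot(\eta^2-\tfrac14y^2-\mu_0)
\end{equation}
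for a non-vanishing function $\gamma$. Let $\gamma_*$ be its value at the
critical point for $\sigma=\sigma_0$. Differentiating there in $\lambda$
gives $\partial_\lambda\mu_0=1/\gamma_*$. At $\sigma_0$, the real locus is
$\eta=2\partial\Psi$, so that
\[
p_0-\lambda_0=4\gamma\,\partial\Psi_+\,\partial\Psi_- .
\]
Replacing $(y,\mu)$ by $(iy,-\mu)$ exchanges $\Psi_+$ and $\Psi_-$.

At a saddle, $\mathcal C$ consists of two transverse analytic arcs. On each
of them one factor $\partial\Psi_\pm$ vanishes identically. The same factor
cannot vanish on both, since $\bar\partial\partial\Psi_\pm>0$. Call the
arcs $C_\pm$ accordingly. The strictly subharmonic function $\Psi_\pm$
vanishes with its differential on $C_\pm$, so it is comparable to
$\dist(\cdot,C_\pm)^2$. From $\frac12\Re y^2=\Psi_--\Psi_+$ we get
$\pm\Re y^2\geq c|y|^2$ on $C_\pm$, which places the half-edges in the four
sectors. By the exchange above we may assume that $C_+$ is incoming. On
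$C_+$ one has $\eta=y/2$, and \eqref{eq:flow} gives $\dot y=i\gamma y$.
Hence $i\gamma_*=-\nu$.

At an extremum, write the quadratic part of $\Psi_\pm$ as
$\alpha|y|^2+\Re(\alpha_\pm y^2)$, with $\alpha>0$. The product of the two
forms $\alpha\bar y+\alpha_\pm y$ is a multiple of a definite real form.
They therefore do not vanish on the unit circle, and their winding numbers
are opposite. After the exchange if necessary, this means that
$|\alpha_-|<\alpha<|\alpha_+|$, which gives the claims on $\Psi_\pm$.
Finally, the eigenvalues $\pm i\gamma_*$ of the linearised flow are
imaginary, so $\gamma_*$ is real.
\end{proof}

\subsection{Weber functions}

In this subsection $\mu$ is any complex sequence tending to $0$, and
$a=k\mu$. The reflection formula and Stirling's formula give
\begin{gather}
g(\mu)g(-\mu)=2\cos(\pi k\mu),\label{eq:reflection}\\
\log g(\mu)=-k\mu\log(\mu+\hbar/2)+O(1+k|\mu|)
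\quad\text{if }\Re a\geq-\tfrac14.\label{eq:Stirling}
\end{gather}
Thus $g(\mu)$ is a unit if $\Re a\geq-\frac14$, and it is always tempered.
Clearly $\tau(\mu)$ is a unit.

Let $U(a,\cdot)$ be the parabolic cylinder function. With
$\mu^{(j)}=(-1)^j\mu$, let
\[
w(y;\mu)=k^{a/2+1/4}U(a,\sqrt k\,y),\qquad w_j(y)=w(i^{-j}y;\mu^{(j)}).
\]
These functions are entire in $(y,\mu)$ and solve
$\mathcal L_\mu w_j=0$. Write $[F,G]=\hbar(FG'-F'G)$. In this notation, the
classical connection and Wronskian formulas \cite[\S12.2]{NIST} read
\begin{gather}
g(\mu^{(j)})w_{j+1}=\tau(\mu^{(j)})w_j+\tau(\mu^{(j)})^{-1}w_{j+2},
\label{eq:connection}\\
[w_j,w_{j+1}]=i^{-j}\tau(\mu^{(j)})^{-1},\qquad[w_0,w_2]=g(\mu).
\label{eq:Wronskian}
\end{gather}

\begin{lem}\label{lem:Weber}
Near any $y_1\neq0$ with $|\arg y_1|<3\pi/4$, one has $w=e^{k\psi}$, where
$\psi$ is a symbol of $(y,\mu)$ and $\psi_0(y,0)=-y^2/4$. Moreover
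$w_je^{-k|\Re y^2|/4}$ is tempered on bounded sets.
\end{lem}
\begin{proof}
By \cite[\S12.5(ii)]{NIST},
\[
w(y;\mu)=\frac{\sqrt k\,e^{-ky^2/4}}{i\sqrt{2\pi}}
\int_{1-i\infty}^{1+i\infty}
e^{k\left((s-y)^2/2-\mu\log s\right)}\frac{\dd s}{\sqrt s}.
\]
Choose $|\alpha|<\pi/4$ with $\Re(e^{-i\alpha}y_1)>0$, and move the contour
to the line $y_1+ie^{i\alpha}\R$. On this line
$\Re(s-y_1)^2=-\cos(2\alpha)|s-y_1|^2$. Analytic stationary phase, with
parameters $(y,\mu)$ near $(y_1,0)$, gives the first claim.

The bound on $w_0$ follows on compact subsets of this sector. In the
remaining directions, \eqref{eq:connection} expresses $w_0$ as a tempered
combination of $w_1,w_2$ or of $w_{-1},w_2$, to which the first claim
applies. Near $0$, use the maximum principle on arbitrarily small circles.
The other $w_j$ are obtained by rotation.
\end{proof}

\subsection{Microlocal solutions}

We shall use the following fact several times. Let $\mathcal D$ be a monic
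polynomial in $\hbar\partial_x$ with bounded holomorphic coefficients, and
let $f\in\mathcal H_\Phi$ satisfy $\mathcal Df\equiv0$. Then
\begin{equation}\label{eq:Gronwall}
f\equiv\text{the exact solution with the same Cauchy data at }0.
\end{equation}
Indeed, by Gr\"onwall's lemma along rays, the difference is
$O(e^{-ck+Ck|x|})$.

\begin{defn}
A \emph{WKB state} at a regular point of $\mathcal C$ is a local section
$W=e^{k\psi}$ such that $\psi(x,\sigma)$ is a symbol,
$\Phi-\Re\psi_0(\cdot,\sigma_0)$ is comparable to
$\dist(\cdot,\mathcal C)^2$, and $PW\equiv0$ along every admissible
sequence.
\end{defn}

Such a state is tempered, and its norm at a point of $\mathcal C$ is a
unit. It is also a WKB state at the neighbouring points of $\mathcal C$.

\begin{prop}\label{prop:regular}
At every regular point $x_0\in\mathcal C$ there is a WKB state $W$, and its
phase satisfies $\widetilde p_z(x,\partial_x\psi_0)=\lambda$. Every
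tempered solution of $Pu\equiv0$ near $x_0$ satisfies
$u\equiv\frac{u(x_0)}{W(x_0)}W$ near $x_0$. A solution along a connected
regular arc of $\mathcal C$ which is negligible near one of its points is
negligible near all of them.
\end{prop}
\begin{proof}
Since $p_0$ is real, $\bar\partial p_0(x_0)\neq0$. Proposition
\ref{prop:division} gives $\Op(Q)P=\hbar\partial_x+b$, and we let
$\psi=-\int_0^xb$. On the real locus, at $\sigma_0$, one has
$Q_0\cdot(p_0-\lambda_0)=2\partial(\Phi-\Re\psi_0)$. Hence the strictly
subharmonic function $\Phi-\Re\psi_0$ vanishes with its differential on
$\mathcal C$, and $e^{k\psi}$ is a WKB state. The second claim is
\eqref{eq:Gronwall}. It shows that the set of points of the arc near which
$u\equiv0$ is open and closed.
\end{proof}

\begin{prop}\label{prop:saddle}
At a saddle, the tempered solutions of $Pu\equiv0$ are the germs $A^{-1}F$,
where $F$ is a combination of $w_0,w_1$ with tempered coefficients. On the
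half-edge in $S_j$, close to the saddle,
$\widehat W_j=A^{-1}w_{j+1}/[w_j,w_{j+1}]$ is a WKB state and
\[
A^{-1}F\equiv c_j(F)\widehat W_j,\qquad\text{where }c_j(F)=[w_j,F].
\]
The outgoing and incoming coefficients are related by
\begin{equation}\label{eq:scattering}
g(\mu)c_1=\tau(\mu)c_0+\tau(\mu)^{-1}c_2,\qquad
g(\mu)c_3=\tau(\mu)c_2+\tau(\mu)^{-1}c_0 .
\end{equation}
\end{prop}
\begin{proof}
Since $\Psi_\pm\geq0$, Lemma \ref{lem:Weber} gives
$w_j\in\mathcal H_\Psi$. The first claim follows from \eqref{eq:Gronwall},
because $[w_0,w_1]$ is a unit. On the half-edge in $S_j$ one has
$\Psi=\frac14|\Re y^2|>0$. By Lemma \ref{lem:Weber} and Proposition
\ref{prop:normal}, $\widehat W_j$ is a WKB state there, while $w_j$ is
negligible. Now $F-c_j(F)w_{j+1}/[w_j,w_{j+1}]$ is a tempered multiple of
$w_j$, which gives the second claim. Finally, \eqref{eq:scattering} is the
Wronskian of \eqref{eq:connection} with $F$, for $j=0$ and $j=2$.
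\end{proof}

At an extremum we use the Hermite functions
\[
H_j=(k/2\pi)^{1/4}(k^j/j!)^{1/2}\,w\big(\cdot\,;-\hbar(j+\tfrac12)\big).
\]
They satisfy $\int_\R H_iH_j=\delta_{ij}$ and
$\mathcal L_\mu H_j=(\mu+\hbar(j+\frac12))H_j$. Let $K$ be a sequence of
integers such that
\begin{equation}\label{eq:K}
k|\mu|+1\leq K=o(k).
\end{equation}
On the segment $\ell$ one has $\frac12\Re y^2=\Psi_--\Psi_+\geq c|y|^2$. We
orient $\ell$ from $S_2$ to $S_0$ and let
$\ell_j(F)=\int_\ell FH_j\,\dd y$.

\begin{prop}\label{prop:extremum}
At an extremum, uniformly for $i,j<K$, the germs $H_j\in\mathcal H_\Psi$
are concentrated, $\ell_j$ is well defined on $\mathcal H_\Psi$ modulo
negligible terms, and $\ell_j(H_i)\equiv\delta_{ij}$. Suppose that
$F\in\mathcal H_\Psi$ and a tempered vector $b$ satisfy
\[
\mathcal L_\mu F\equiv\sum_{j<K}b_jH_j,\qquad(\ell_j(F))_{j<K}\equiv0.
\]
Then $b\equiv0$, and $F\equiv0$ along a subsequence.
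\end{prop}
\begin{proof}
The function $H_je^{ky^2/4}$ is an even or odd polynomial of degree
$j=o(k)$. By Lemma \ref{lem:Weber} it is tempered on the unit circle, so
\[
|H_j(y)|\leq e^{o(k)}\max(1,|y|)^je^{-k\Re y^2/4}.
\]
As $\Psi_-\geq c|y|^2$, the germ $H_j$ is concentrated. On $\ell$ one has
$|FH_j|\leq e^{k\Psi_++o(k)}\leq e^{-ck|y|^2+o(k)}$, so $\ell_j(F)$ depends
only on the germ of $F$. Rotating $\R$ onto the line containing $\ell$
gives $\ell_j(H_i)\equiv\delta_{ij}$. Integration by parts now yields
\[
b_j\equiv\ell_j(\mathcal L_\mu F)\equiv
(\mu+\hbar(j+\tfrac12))\ell_j(F)\equiv0,
\]
and therefore $\mathcal L_\mu F\equiv0$.

After extraction, $g(\mu)$ is a unit or is negligible. In the second case,
\eqref{eq:reflection}, \eqref{eq:Stirling} and \eqref{eq:K} show that
$\mu\equiv-\hbar(j+\frac12)$ for some $0\leq j<K$, and we replace $\mu$ by
this value. In both cases, by \eqref{eq:Gronwall}, we may assume that
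$F=\alpha_0w_0+\alpha_1w_1$ with tempered coefficients. Evaluate the
constants $[w_0,F]$ and $[w_2,F]$ at points of $\ell\cap S_0$ and
$\ell\cap S_2$ close to $0$. They are bounded there by
$e^{k\Psi_++o(k)}$, so they are negligible. By \eqref{eq:Wronskian},
$\alpha_1\equiv0$ and $g(\mu)\alpha_0\equiv0$. In the first case this gives
$F\equiv0$. In the second case $F\equiv\alpha H_j$, and
$\alpha\equiv\ell_j(F)\equiv0$.
\end{proof}

\section{Semiglobal model}

\subsection{Actions and the matching matrix}

By Proposition \ref{prop:regular}, two WKB states at the same point differ,
modulo a negligible term, by a factor $e^{ikI}$, where $I(\sigma)$ is a
symbol and $I_0(\sigma_0)\in\R$. This factor is a unit. Using a finite
cover, we can thus continue a WKB state along any compact regular arc of
$\mathcal C$.

On the $n$-th circle, choose a point $o_n$ and a WKB state $W_n$ at $o_n$.
We define the symbol $I_n$ by requiring that $W_n$ becomes $e^{ikI_n}W_n$
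after one turn. The eikonal equation and \eqref{eq:flow} give, at
$\sigma_0$,
\begin{equation}\label{eq:period}
\partial_\lambda I_{n,0}=\frac1i\oint\frac{\dd x}{\partial_\theta\widetilde p_0}
=\oint\dd t>0.
\end{equation}
Similarly, let $e$ be an edge, which leaves a saddle $v$ by the half-edge
$j$ and reaches a saddle $v'$ by the half-edge $j'$. We define $I_e$ by
requiring that $\widehat W_j$ becomes $e^{ikI_e}\widehat W_{j'}$.

Consider data consisting of a number $\alpha_n$ for each circle and a
combination $F_v$ of $w_0,w_1$ for each saddle. The \emph{matching matrix}
$\mathcal M$ maps these data to the numbers
\begin{equation}\label{eq:matching}
(1-e^{ikI_n})\alpha_n,\qquad c_{j'}(F_{v'})-e^{ikI_e}c_j(F_v).
\end{equation}
It is a square matrix of size $N+2\#\Vh$, holomorphic in $\sigma$ and
tempered. The passages $0\to1$ and $2\to3$ are right turns. By
\eqref{eq:scattering}, the block of $\mathcal M$ associated with the graph
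is therefore $\Id-\mathcal S$ composed with the maps
$F_v\mapsto(c_0(F_v),c_2(F_v))$. By \eqref{eq:Wronskian}, these maps have
determinant $g(\mu_v)/\tau(\mu_v)$. Hence
\begin{equation}\label{eq:detM}
D_k=\pm\det\mathcal M\prod_{v\in\Vh}\tau(\mu_v)\prod_{v\in\Ve}g(\mu_v),
\end{equation}
and $D_k$ is holomorphic and tempered.

\begin{rem}\label{rem:actions}
The Chern connection extends holomorphically as $\dd-\theta\,\dd x$. By the
eikonal equation, $e^{iI_{n,0}}$ is its holonomy along the deformation of
the $n$-th circle in $\{\widetilde p_z=\lambda\}$. Near a critical point,
parametrise this curve by $t=\eta+y/2$, using \eqref{eq:classical}. Up to
an exact form, $\theta\,\dd x$ equals
\[
\eta\,\dd y=\dd\Big(\frac{t^2}4+\mu_0\log t-\frac{\mu_0^2}{4t^2}\Big).
\]
Thus $2i\pi\mu_0$ is the period of $\theta\,\dd x$ on the vanishing cycle.
The principal phase of $w_{j+1}/[w_j,w_{j+1}]$ is the primitive of
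$\eta\,\dd y$ which equals $(-1)^j(y^2/4+\mu_0\log(i^{-j}y))+o(1)$ at
infinity. Comparing $t\to\infty$ with $t\to0$, one finds that the holonomy
along a lift of a closed oriented path of the graph is the exponential of
\[
i\sum_{\text{edges}}I_{e,0}
+\sum_{\text{turns}}\big(\mu_{v,0}\log(\pm i\mu_{v,0})-\mu_{v,0}\big),
\]
with $+$ for right turns. The $I_{e,0}$ are in this sense regularised
actions.
\end{rem}

\subsection{Lower bounds}

\begin{prop}\label{prop:size}
Suppose that $\lambda=\lambda_0+it$, where $t\to0^+$ and
$|z|+\hbar=o(t)$. Then $D_k$ is a unit.
\end{prop}
\begin{proof}
By \eqref{eq:period}, $e^{ikI_n}\to0$. At an extremum,
$|\Im k\mu_v|\to\infty$, so $g(\mu_v)$ is a unit by \eqref{eq:reflection}.
At a saddle, $\mu_v=t(\nu^{-1}+o(1))$. By \eqref{eq:Stirling}, $g(\mu_v)$
is a unit of modulus at least $e^{ckt\log(1/t)}$. Since
$\tau(\mu_v)^{\pm1}$ and $e^{ikI_e}$ are $e^{O(kt)}$, we get
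$\mathcal S\to0$.
\end{proof}

A component with exactly one saddle is a figure eight. Its two loops close
by turns of the same kind. Let $X_1,X_2$ be the corresponding factors
$e^{ikI_e}$. Since $\tau^2-\tau^{-2}=-ig(\mu)g(-\mu)$, this component
contributes to $D_k$ the factor
\begin{equation}\label{eq:eight}
f=g(\mu)-\tau(\mu)^{\pm1}(X_1+X_2)\mp i\,g(-\mu)X_1X_2,
\end{equation}
with the upper signs for right turns.

\begin{prop}\label{prop:order}
Under the hypothesis of Theorem \ref{thm:eig}, every admissible sequence
has a subsequence along which $\partial_\lambda^jD_k$ is a unit for some
$j\leq m$.
\end{prop}
\begin{proof}
The function $D_k$ is a product of one factor $f$ for each component of
$\mathcal C$. After extraction, each $\partial_\lambda^jf$ with $j\leq m$
is negligible or a unit. Let $j_f$ be the first order for which it is a
unit. By Leibniz' rule, the derivative of $D_k$ of order $\sum j_f$ is a
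unit. It is therefore enough to show that $j_f\leq1$ for a circle or an
extremum, and $j_f\leq3$ for a figure eight.

For a circle, this follows from \eqref{eq:period}. For an extremum, if
$g(\mu)$ and its $\lambda$-derivative were both negligible, then
\eqref{eq:reflection} would make $\cos\pi k\mu$ and $\sin\pi k\mu$ both
negligible, which is impossible.

Now let $f$ be as in \eqref{eq:eight}. As $\tau(\mu)\tau(-\mu)=-i$,
multiplying $f$ by the unit $\pm i/(X_1X_2)$ gives the same expression with
$-\mu,X_1^{-1},X_2^{-1}$ and the opposite signs. We may thus assume that
the value $a_*$ of $a=k\mu$ along the sequence satisfies $\Re a_*\geq0$.
With $G=1/g(\mu)$ and $Y_i=\tau(\mu)^{\pm1}X_i$,
\[
Gf=1-G(Y_1+Y_2)+G^2(1+e^{\mp2i\pi a})Y_1Y_2 .
\]
Let
\[
\Lambda=\log k-\frac{\Gamma'}{\Gamma}\left(\tfrac12+a_*\right)
=-\log\frac{a_*+1/2}{k}+O(1),
\]
so that $|\Lambda|\to\infty$. Keeping $z$ fixed, we let $\lambda$ depend on
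$s$, for $|s|\leq1$, through $a=a_*+s/\Lambda$. This is possible since
$\partial_\lambda\mu_0\neq0$, and $\lambda$ varies by $O(1/k|\Lambda|)$.
The derivative of $\Gamma'/\Gamma$ is bounded on
$\{\Re\geq\frac14\}$, so
\[
G(s)=G(0)e^{-s}\big(1+O(\Lambda^{-2})\big),\qquad
Y_i(s)=Y_i(0)\big(1+O(\Lambda^{-1})\big).
\]
Put $y_i=G(0)Y_i(0)$, $E=e^{\mp2i\pi a_*}$, and
\[
\kappa=\max\big(1,\,|y_1+y_2|,\,|y_1y_2(1+E)|,\,|y_1y_2E/\Lambda|\big).
\]
Uniformly in $s$, we obtain
\begin{multline*}
Gf=1-(y_1+y_2)e^{-s}+y_1y_2\Big(1+E\mp\frac{2i\pi E}{\Lambda}s\Big)e^{-2s}\\
+O\Big(\frac{|y_1|+|y_2|+\kappa}{|\Lambda|}\Big).
\end{multline*}
The numbers $y_1$ and $y_2$ may be large and almost opposite, but their
product controls them. Indeed $|y_1y_2|\leq\kappa(1+|\Lambda|)$, hence
\[
|y_i|\leq|y_1+y_2|+|y_1y_2|^{1/2}=O(\kappa|\Lambda|^{1/2}),
\]
and the remainder is $o(\kappa)$. Along a subsequence, $Gf/\kappa$
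therefore converges uniformly to a non-zero combination of
$1,e^{-s},e^{-2s},se^{-2s}$. This limit solves a linear differential
equation of order four, so it vanishes at $s=0$ to order at most three. As
$\kappa\geq1$ and $G(0)$ is tempered, the derivatives
$\partial_\lambda^jf$, $j\leq3$, cannot all be negligible.
\end{proof}

\section{Global results}

\subsection{A Grushin problem}

We regard each point $o_n$ as a vertex, and each circle as an edge from
$o_n$ to itself. On every edge $e$, choose an interior point $x_e$, which
we call a cut point. Let $W_e$ be the WKB state at $x_e$ obtained by
continuing backwards the state $\widehat W_{j'}$ or $W_n$ from the end of
$e$. Take small discs $\Delta_e'\Subset\Delta_e$ centred at $x_e$. A
diameter transverse to $e$ splits $\Delta_e$ into an upstream half
$\Delta_e^-$ and a downstream half $\Delta_e^+$. Let
\[
s_e=\Pi_k(\one_{\Delta_e^+}W_e),\qquad r_e=\Pi_k(\one_{\Delta_e'}Ps_e).
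\]
By Proposition \ref{prop:Toeplitz}, near each point of
$\Delta_e\setminus\{x_e\}$ one has $s_e\equiv0$ or $s_e\equiv W_e$. It
follows that $r_e\equiv Ps_e$ near $x_e$, and $r_e\equiv0$ near every other
point of $M$.

Let $K\geq1$ be an integer and let $n_K=N+2\#\Vh+K\#\Ve$. Define
$R_-:\CC^{n_K}\to H^0(M,L^{\otimes k})$ by its columns. They are the $r_e$
and, for each extremum $v$ and each $j<K$, the section
$\Pi_k(\one_{\Delta_v}B^{-1}H_j)$, where $\Delta_v$ is a small disc around
$v$. By concentration, this section is negligible near every point other
than $v$. Define $R_+:H^0(M,L^{\otimes k})\to\CC^{n_K}$ by listing the
components of $R_+u$:
\begin{itemize}
\item for a circle, $u(o_n)/W_n(o_n)$;
\item for a saddle, the coefficients of the combination of $w_0,w_1$ which
has the same Cauchy data at $0$ as $Au$;
\item for an extremum, $\ell_j(Au)$ for $j<K$.
\end{itemize}
Finally, let
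\[
\mathcal P=\begin{pmatrix}P&-R_-\\R_+&0\end{pmatrix},\qquad
\mathcal M_K=\mathcal M\oplus
\operatorname{diag}\big(\mu_v+\hbar(j+\tfrac12)\big)_{v\in\Ve,\,j<K}.
\]
Both are holomorphic in $\sigma$.

\begin{prop}\label{prop:Grushin}
Consider an admissible sequence, with $K$ satisfying \eqref{eq:K} at each
extremum. Then $\mathcal P$ is eventually invertible, and the lower right
block $E_{-+}$ of its inverse satisfies $E_{-+}\equiv\mathcal M_K$.
\end{prop}
\begin{proof}
We first show that $\mathcal P$ has a tempered inverse. Otherwise, since
$\mathcal P$ is a square matrix, there are along a subsequence vectors
$(u,b)$ of norm $1$ with $Pu\equiv R_-b$ and $R_+u\equiv0$.

Away from the cut points and the extrema, $Pu\equiv0$. Thus $u\equiv0$ near
each point outside $\mathcal C$, by Proposition \ref{prop:Toeplitz}. Since
$R_+u\equiv0$, Propositions \ref{prop:regular} and \ref{prop:saddle} give
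$u\equiv0$ near the vertices, and then near each point of the edges other
than the cut points. Near $x_e$ one has $P(u-b_es_e)\equiv0$, so
$u-b_es_e\equiv\alpha W_e$ for a tempered $\alpha$. Evaluating on $e$
slightly upstream gives $\alpha\equiv0$. Evaluating slightly downstream
gives $b_e\equiv0$, and therefore $u\equiv0$ near $x_e$. At an extremum,
Proposition \ref{prop:extremum} applies to $F=Au$. Altogether
$(u,b)\equiv0$ along a subsequence, which is a contradiction.

Next we construct a matrix $\mathcal U:\CC^{n_K}\to H^0(M,L^{\otimes k})$
such that
\begin{equation}\label{eq:trial}
P\mathcal U\equiv R_-\mathcal M_K,\qquad R_+\mathcal U\equiv\Id.
\end{equation}
For an extremum, the columns $\Pi_k(\one_{\Delta_v}A^{-1}H_j)$ have these
properties, by Proposition \ref{prop:extremum}. For the other columns,
start from data $(\alpha_n,F_v)$. Continue the local solutions
$\alpha_nW_n$ and $A^{-1}F_v$ from each vertex up to the adjacent cut
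points. At $x_e$ we obtain $c_e^-W_e$ from upstream and $c_e^+W_e$ from
downstream, and $c_e^+-c_e^-$ is the number \eqref{eq:matching}. Assign to
$x_e$ the germ
\[
c_e^-W_e+(c_e^+-c_e^-)\one_{\Delta_e^+}W_e,
\]
and assign $0$ to the extrema and to the points outside $\mathcal C$. Every
point of $M$ now carries a germ. Since solutions are negligible outside
$\mathcal C$, these germs agree locally on overlaps, modulo negligible
terms. Glue them with a fixed finite partition of unity, and apply $\Pi_k$.
By Proposition \ref{prop:Toeplitz}, the resulting section $u$ has the
assigned germs away from the cut points, and
$u\equiv c_e^-W_e+(c_e^+-c_e^-)s_e$ near $x_e$. Hence
$Pu\equiv\sum_e(c_e^+-c_e^-)r_e$, and $R_+u$ returns the data. This proves
\eqref{eq:trial}.

We have shown that
$\mathcal P\binom{\mathcal U}{\mathcal M_K}\equiv\binom{0}{\Id}$. It
remains to apply the tempered matrix $\mathcal P^{-1}$.
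\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
By Proposition \ref{prop:Grushin} and the argument of Lemma \ref{lem:unif},
there is $\delta>0$ such that $\mathcal P$ is invertible and
$\|E_{-+}-\mathcal M_K\|\leq e^{-\delta k}$ whenever
\[
k\geq\delta^{-1},\qquad|\sigma-\sigma_0|\leq\delta,\qquad
k|\mu_v|+1\leq K\leq\delta k\quad(v\in\Ve).
\]
Take $K=\lfloor\delta k\rfloor$. These conditions then hold for large $k$
on a fixed neighbourhood of $\sigma_0$. There, Schur's formula gives
$\det P=\det\mathcal P\cdot\det E_{-+}$.

We have
\[
\prod_{j<K}\big(\mu+\hbar(j+\tfrac12)\big)=G_K(\mu)g(\mu),\qquad
G_K(\mu)=\frac{\Gamma(K+\frac12+k\mu)}{\sqrt{2\pi}\,k^{K+k\mu}},
\]
and $G_K(\mu_v)$ is holomorphic and non-vanishing. Let
$\mathcal G=\prod_{v\in\Ve}G_K(\mu_v)$. By \eqref{eq:detM},
\[
\det\mathcal M_K=\pm\,\mathcal G\,D_k\prod_{v\in\Vh}\tau(\mu_v)^{-1}.
\]

To compare the determinants of $E_{-+}$ and $\mathcal M_K$, let
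$\mu_v^\sharp=\mu_v\pm i\hbar$, with the sign of $\Im\mu_v$. Divide row
$(v,j)$ of both matrices by
\[
|\mu_v^\sharp+\hbar(j+\tfrac12)|\geq
\max\big(\hbar,|\mu_v+\hbar(j+\tfrac12)|\big).
\]
Fix a small $\varepsilon>0$ and shrink the neighbourhood. The rows of the
rescaled $\mathcal M_K$ then have norm at most $1$, except for a bounded
number of rows of norm at most $e^{\varepsilon k}$. There are $O(k)$ rows,
and each is perturbed by at most $ke^{-\delta k}$. By multilinearity and
Hadamard's inequality, the rescaled determinants differ by at most
$e^{-\delta k/2}$. For each $v$, the product of the divisors is
\[
|G_K(\mu_v^\sharp)g(\mu_v^\sharp)|\leq e^{\varepsilon k}|G_K(\mu_v)|,
\]
because $g$ is tempered and $|\Gamma(s+it)|$ decreases with $|t|$ when
$s>0$. Therefore
\[
|\det E_{-+}-\det\mathcal M_K|\leq e^{-\delta k/3}|\mathcal G|.
\]
As the $\tau(\mu_v)$ are units, \eqref{eq:main} follows, with
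$F_k=\pm\mathcal G\det\mathcal P\prod_{v\in\Vh}\tau(\mu_v)^{-1}$.

The upper bound on $D_k$ holds because $D_k$ is tempered. For the lower
bound, given a sequence with $z\to0$, apply Proposition \ref{prop:size}
with $t=(|z|+\hbar)^{1/2}$. It shows that
$1/\sup_{\mathcal E'}|D_k(z,\cdot)|$ is tempered, and Lemma \ref{lem:unif}
concludes.
\end{proof}

\subsection{Eigenvalues and eigenfunctions}

\begin{proof}[Proof of Theorem \ref{thm:eig}]
We may assume $m\geq1$. With $c$ as in \eqref{eq:main}, let $c'=c/(m+1)$,
$\varrho=e^{-c'k}$ and $\varepsilon=c'/3$. By Proposition \ref{prop:order}
and Lemma \ref{lem:unif}, on a neighbourhood of $\sigma_0$,
\[
|D_k|\leq e^{\varepsilon k},\qquad
\max_{j\leq m}|\partial_\lambda^jD_k|\geq e^{-\varepsilon k}.
\]
Choose $\mathcal Z\times\mathcal E$ relatively compact in this
neighbourhood, and let $(z,\lambda_1)\in\mathcal Z\times\mathcal E$. Let
$\mathcal T$ be the Taylor polynomial of degree $m$ of $D_k(z,\cdot)$ at
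$\lambda_1$. For $|\lambda-\lambda_1|\leq\varrho$ and $t\in[0,1]$,
\[
|D_k+tR_k-\mathcal T|\leq Ce^{\varepsilon k}\varrho^{m+1}
=o(e^{-\varepsilon k}\varrho^m).
\]
The supremum of $|\mathcal T|$ on this disc is at least
$e^{-\varepsilon k}\varrho^m/m!$. Choose $r\in[\varrho/2,\varrho]$ such
that the circle $|\lambda-\lambda_1|=r$ is at distance at least
$\varrho/(8m)$ from the roots of $\mathcal T$. Factoring $\mathcal T$ shows
that $|\mathcal T|\geq c_me^{-\varepsilon k}\varrho^m$ on this circle, where
$c_m>0$ depends only on $m$. Hence, for all $t\in[0,1]$, the function
$D_k+tR_k$ has no zero on the circle, and by Rouch\'e's theorem it has at
most $m$ zeros inside.

The zeros of $D_k+tR_k$, repeated according to multiplicity, follow
continuous paths as $t$ varies. A path which meets $\mathcal E$, at some
point $\lambda_1$, cannot cross the circle above. It is thus defined on all
of $[0,1]$ and has diameter at most $2\varrho$. Pairing the endpoints of
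these paths gives the bijection.
\end{proof}

\begin{prop}\label{prop:eigenfunctions}
Let $\lambda_0$ be a Morse level. After reducing $c$, $\mathcal Z$ and
$\mathcal E$, every point $x_0\in M$ has a neighbourhood on which any
normalised eigenfunction with eigenvalue in $\mathcal E$ is, modulo
$O(e^{-ck})$,
\begin{enumerate}
\item zero, if $x_0\notin\mathcal C$;
\item a multiple $\alpha W$ of a WKB state, with
$\alpha(1-e^{ikI_n})=O(e^{-ck})$, if $x_0$ is on the $n$-th circle;
\item a multiple of a WKB state, if $x_0$ is a regular point of the graph;
\item the image by $A^{-1}$ of a combination of $w_0,w_1$, if $x_0$ is a
saddle.
\end{enumerate}
Under the hypothesis of Theorem \ref{thm:eig}, the first two items also
hold for generalised eigenfunctions.
\end{prop}
\begin{proof}
By Lemma \ref{lem:unif} it suffices to argue along admissible sequences.
For eigenfunctions, the claims follow from Propositions
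\ref{prop:Toeplitz}, \ref{prop:regular} and \ref{prop:saddle}, and from the
definition of $I_n$.

A generalised eigenfunction satisfies $P^mu=0$, which gives the first item.
For the second one, it is enough to show that $P^2u\equiv0$ along a circle
implies $Pu\equiv0$ there. Continue $W$ to the universal cover of the
circle, and write $Pu\equiv\alpha W$. Since $P\partial_\lambda W\equiv W$,
we have $u\equiv\alpha\partial_\lambda W+\alpha'W$. Let $\xi=e^{ikI_n}$. As
$Pu$ and $u$ are single-valued,
\[
\alpha(\xi-1)\equiv0,\qquad
\alpha\,\partial_\lambda\xi+\alpha'(\xi-1)\equiv0.
\]
Thus $\alpha^2\partial_\lambda\xi\equiv0$, and $\alpha\equiv0$ by
\eqref{eq:period}.
\end{proof}

\section{A figure eight on the sphere}

Let $M=S^2\subset\R^3$, with total area $2\pi$, and let
\[
p_z=x_3+x_1^2+zq,
\]
where $q$ is real-valued and real-analytic. The function $p_0$ is Morse. It
has a minimum at level $-1$, two maxima at level $5/4$, and a saddle at the
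north pole $v$, at level $1$ and with $\nu=2$. For small $z$, Theorem
\ref{thm:eig} therefore gives all $k+1$ eigenvalues of $T_k(p_z)$ modulo
$O(e^{-ck})$. Near $\lambda=1$ they correspond to the zeros of
\eqref{eq:eight}, with
\[
\mu_0=-\tfrac i2\big(\lambda-1-zq(v)\big)+O\big(|z|^2+|\lambda-1|^2\big).
\]

Let $\lambda_c(z)$ be the complex critical value, at which $\mu_0=0$. By
Remark \ref{rem:actions}, $I_{e,0}(z,\lambda_c(z))$ is the action of a
complex homoclinic loop. As in \eqref{eq:period}, its derivative at $z=0$
is $-\int_e(q-q(v))\,\dd t$. Suppose that $\int_e(q-q(v))\,\dd t>0$ for
both loops, and fix $z=-i\varepsilon$ with $\varepsilon>0$ small. Then
$X_1$ and $X_2$ are exponentially small on a disc around $\lambda_c(z)$. On
a smaller disc, depending on $\varepsilon$, the function \eqref{eq:eight}
equals $g(\mu)$ up to an exponentially small term. The eigenvalues in this
disc are thus exponentially close to the solutions of
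\[
\mu(z,\lambda;k^{-1})=-k^{-1}(j+\tfrac12),\qquad j\in\N.
\]
They leave the critical value almost perpendicularly to the real axis, with
steps close to $-2i/k$. This is the counterpart, for a perturbation of
fixed size, of the branch that Hitrik and Sj\"ostrand \cite{HS1} relate to
barrier-top resonances.

\end{document}
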